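\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Cart}{\mathbf{Cart}}
\newcommand{\sty}{\Sigma_{\mathsf{ty}}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\sv}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\ctx}{\operatorname{ctx}}
\newcommand{\ty}{\operatorname{ty}}
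\newcommand{\mv}{\mathfrak{m}}

\title{Initial models of simple type theories\\[2pt]
\large A semantic approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arkor and Fiore that every simple type
theory has an initial model. The model consists of the formal expressions that
have a value in every model, two being identified when their values always
agree. Types, contexts, renamings and terms are obtained together, and no
deduction system, recursively defined substitution or colimit construction is
involved.

The contexts of the initial model are then shown to be lists of types. A
Yoneda-style lemma identifies the models having such contexts with structured
cartesian multicategories, which yields the classifying multicategory of a
theory.
\end{abstract}

\section{Introduction}

The syntax of a type theory is characterised by a universal property: it is the
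initial model. Arkor and Fiore~\cite{AF} made this precise for \emph{simple type
theories}, whose types form an algebra and whose term operators may bind
variables. Their models are very general, since the algebra of types, the
category of contexts and the presheaf of terms are all allowed to vary. Their
main theorem is that an initial model always exists~\cite[\S8]{AF}, as it does
for syntax without substitution and equations~\cite[\S5]{AF}. Combined with a
comparison between models and cartesian multicategories~\cite[\S9]{AF}, it
provides each theory with a classifying multicategory.

Their argument proceeds in layers. It builds the types, and then the free
category of contexts. Over that category it builds the terms, using finitarity
of polynomial functors and the theory of free algebras for equational
systems~\cite{FH}. To reach an arbitrary model, it then compares polynomial
functors on different presheaf categories. In this paper we replace these layers
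by one elementary lemma (Lemma~\ref{lem:initial}), which we prove in full. The
rest of the proof consists in reading the definition of a model.

\subsection*{Philosophy}

A term model is ordinarily obtained from rules saying which expressions are well
formed and which are equal. One has to show that the rules produce a model, and
that they are sound in every other model. If the aim is initiality, the models
themselves can take the place of the rules.

\begin{center}\em
An expression is well formed when it has a value in every model.
\end{center}

\noindent Equality is treated in the same way. Soundness then holds by
definition, and the expressions inherit each axiom from the models. Binding
causes no difficulty, because in a model a binder is an ordinary function whose
argument lies in an extended context.

This idea is old. It is Birkhoff's construction of the free algebras of a
class~\cite{Birkhoff}, and its form for partial operations belongs to the theory
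of partial algebras developed by Burmeister, Andr\'eka and
N\'emeti~\cite{Burmeister,ABN}. We claim no novelty for Lemma~\ref{lem:initial}.
It is also well known that models of type theory are algebraic structures in a
generalised sense~\cite{Cartmell,Dybjer}, and the partial interpretation of raw
expressions is familiar from Streicher~\cite{Streicher}. Our contribution is to
show that these ideas, with nothing further, prove the theorem of Arkor and
Fiore.

Other routes require more apparatus. Arkor and McDermott~\cite{AM} construct
free algebras for clones over a fixed set of types, working with recursively
defined substitution and second-order equational logic. One could instead invoke
a general initiality theorem, but must then count its proof. Palmgren and
Vickers~\cite{PV} use a sequent calculus for partial operations. Bezem, Coquand,
Dybjer and Escard\'o~\cite{BCDE} use inference rules and a soundness argument;
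they also relate elements of the initial model to uniform families of elements
of all models, an idea they trace to Freyd. Avrillon et
al.~\cite[Appendix~B]{AKLNR} start from a universal property of the category of
generalised algebraic theories. The deductive approaches do give something that
ours does not, namely a proof system for equality. Our construction quantifies
over all models, and so is impredicative.

\subsection*{Contributions}

\begin{enumerate}
\item A self-contained proof of both initiality theorems of~\cite{AF}
  (Theorems~\ref{thm:syntax} and~\ref{thm:theory}), for arbitrary type
  equations, term equations and categories of contexts.
\item A determination of the types and contexts of the initial model
  (Proposition~\ref{prop:contexts}).
\item A short proof of the correspondence with cartesian multicategories
  (Theorem~\ref{thm:multi}), for any type signature. It is not needed for
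  initiality.
\end{enumerate}
No result of~\cite{AF} is assumed. We neither use nor reprove their theorem on
the admissibility of substitution, or their corollaries for particular theories.

\subsection*{Organisation of the paper}

Sections~\ref{sec:types}--\ref{sec:terms} recall types, contexts and terms.
Section~\ref{sec:syntax} contains the construction, and applies it to simply
typed syntax. Sections~\ref{sec:subst} and~\ref{sec:eq} recall substitution and
equations, and Section~\ref{sec:theories} applies the same construction to
simple type theories. Section~\ref{sec:multi} treats multicategories. The
definitions are those of~\cite{AF} written elementwise; we justify the
translation where it is not immediate.

\section{Simple types}\label{sec:types}

\begin{definition}
An \emph{equational type signature} $\sty$ is a set of operators $\op O$ of
finite arity, with a set of equations between \emph{type expressions}, which are
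built from the operators and finitely many metavariables. A
\emph{$\sty$-algebra} is a set $S$ with a function $\op O:S^n\to S$ for each
$n$-ary operator, satisfying the equations.
\end{definition}

\begin{notation}
We write $K_m$ for the free $\sty$-algebra on $m$ metavariables, that is, type
expressions modulo the equations. For $\bC\in S^m$, the value at $\bC$ of a type
$A\in K_m$ is $A(\bC)$, and likewise for lists of types.
\end{notation}

\section{Contexts}\label{sec:contexts}

\begin{definition}
A \emph{context structure} consists of
\begin{itemize}
\item a $\sty$-algebra $S$;
\item a small category $\C$ with a specified terminal object $\epsilon$;
\item an object $\sv A$ for each $A\in S$;
\item a specified product
  $\Gamma\xleftarrow{\,p\,}\Gamma.A\xrightarrow{\,q\,}\sv A$ for each
  $\Gamma\in\C$ and $A\in S$.
\end{itemize}
A \emph{homomorphism} $(H,h)$ is a functor $H$ and an algebra homomorphism $h$
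that strictly preserve $\epsilon$, $\sv-$ and the specified products, including
their projections.
\end{definition}

The objects $\epsilon.A$ and $\sv A$ are canonically isomorphic, and we adopt
the convention that they are equal, with $q=\id$. This serves only to identify
the initial category of contexts on the nose. To prove the initiality theorems
without it, omit these two equations from the list in Section~\ref{sec:read}.

\begin{notation}
For a list $\Delta=(A_1,\dots,A_n)$ we write $\Gamma.\Delta$ for the iterated
extension. It is a product of $\Gamma$ and the $\sv{A_i}$. We write
$(\rho,\sigma)$ for pairing, and $\rho.\Delta:\Gamma'.\Delta\to\Gamma.\Delta$
for the morphism induced by $\rho:\Gamma'\to\Gamma$. This morphism, like every
exchange, weakening and contraction, is written using composition, pairing,
identities, $p$ and $q$.
\end{notation}

\begin{example}
The category $\Cart(S)$ has lists over $S$ as objects. A morphism
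$\Gamma\to(A_1,\dots,A_n)$ selects, for each $i$, a position of $\Gamma$
carrying $A_i$. Extension appends a type to a list.
\end{example}

\section{Terms}\label{sec:terms}

\begin{definition}
A \emph{term operator} is a symbol with a number $m$ and an arity
\[
  \op o:(\Delta_1)A_1,\dots,(\Delta_n)A_n\to(\Delta)B,
\]
where $A_i,B\in K_m$ and $\Delta_i,\Delta$ are lists over $K_m$. It is
\emph{unparameterised} if $\Delta$ is empty.
\end{definition}

\begin{example}
With $m=2$, the simply-typed $\lambda$-calculus has the operators
$\op{abs}:(A)B\to\op{Fun}(A,B)$ and $\op{app}:\op{Fun}(A,B),A\to B$.
\end{example}

\begin{definition}
A \emph{term structure} over $(\C,S)$ is a family $(T_A)_{A\in S}$ of presheaves
on $\C$. We write $t\cdot\rho$ for the \emph{renaming} of $t$ along $\rho$. An
\emph{interpretation} of $\op o$ is a family of functions
\begin{equation}\label{eq:oper}
  \op o_{\bC,\Gamma}:\prod_i T_{A_i(\bC)}\big(\Gamma.\Delta_i(\bC)\big)
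  \longrightarrow T_{B(\bC)}\big(\Gamma.\Delta(\bC)\big)
  \qquad(\bC\in S^m,\ \Gamma\in\C)
\end{equation}
that is natural in $\Gamma$. Suppressing $\bC$, as we usually shall, this says
\begin{equation}\label{eq:nat}
  \op o(t_1,\dots,t_n)\cdot(\rho.\Delta)
  =\op o\big(t_1\cdot(\rho.\Delta_1),\dots,t_n\cdot(\rho.\Delta_n)\big).
\end{equation}
\end{definition}

\begin{remark}
In~\cite{AF} an interpretation is an algebra for a polynomial functor on
$\widehat\C/S$, where $S$ is regarded as a constant presheaf. This is the same
thing. An object of $\widehat\C/S$ is the family of its fibres. Along maps of
constant presheaves, pullback reindexes a family, while dependent sums and
products are ordinary coproducts and products. The only other maps in the
polynomial~\cite[Figure~2]{AF} come from the typing of variables $V^k\to S^k$,
whose fibre over a list $\Theta$ is the presheaf $V_\Theta$ represented by
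$\epsilon.\Theta$. Pullback along this map, followed by dependent product or
sum, is respectively exponentiation or multiplication by $V_\Theta$. The functor
therefore sends $T$ to the family whose member at $D\in S$ is
\[
  \coprod_{\bC\,:\,B(\bC)=D} V_{\Delta(\bC)}\times
  \prod_i \big(T_{A_i(\bC)}\big)^{V_{\Delta_i(\bC)}}.
\]
As $X^{V_\Theta}\cong X(-.\Theta)$ by the Yoneda lemma, a map from this family
to $T$ is a natural family~\eqref{eq:oper}.
\end{remark}

\section{Models of simply typed syntax}\label{sec:syntax}

\begin{definition}
A \emph{simply typed syntax} is a type signature without equations, together
with a set of term operators. A \emph{model} is a context structure with a term
structure interpreting each operator. A \emph{homomorphism} $(H,h,f)$ is a
homomorphism of context structures with functions
$f:T_A(\Gamma)\to T'_{hA}(H\Gamma)$ such that
\[
  f(t\cdot\rho)=f(t)\cdot H\rho,\qquad
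  f\big(\op o_{\bC,\Gamma}(t_1,\dots,t_n)\big)
  =\op o_{h\bC,H\Gamma}(ft_1,\dots,ft_n).
\]
\end{definition}

The two equations are the naturality of $f$ and the coherence condition
of~\cite[Figure~4]{AF}.

\subsection{The construction}

Fix a set of names for \emph{carriers}, and a set of operation symbols, each
with finitely many input carriers and one output carrier. A \emph{partial
algebra} has a set for each carrier and a partial function for each symbol. A
\emph{homomorphism} $F$ is a function on each carrier such that, whenever
$\omega(\vec a)$ is defined, $\omega(F\vec a)$ is defined and equals
$F(\omega(\vec a))$.

\emph{Expressions} are formed from variables and symbols, respecting carriers.
At an assignment of the variables, $\omega(e_1,\dots,e_n)$ has a value when all
the $e_i$ have values and $\omega$ is defined at them. An equation $e=e'$
\emph{holds} when both sides have values and these agree; thus $e=e$ says that
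$e$ has a value. A \emph{law} is an implication between finite conjunctions of
equations. A partial algebra satisfies it if the implication is true at every
assignment.

\begin{lemma}\label{lem:initial}
The partial algebras satisfying a given set of laws have an initial object.
\end{lemma}

\begin{proof}
Let $M$ range over these partial algebras. Call a closed expression $c$
\emph{meaningful} if it has a value $c^M$ in every $M$. Identify meaningful
expressions $c$ and $d$ if $c^M=d^M$ for every $M$. The classes $[c]$ form a set
for each carrier, since the closed expressions do. Make these sets into a
partial algebra $I$ by putting
\[
  \omega([c_1],\dots,[c_n])=[\omega(c_1,\dots,c_n)]
\]
when $\omega(c_1,\dots,c_n)$ is meaningful, and leaving it undefined otherwise.
Both the condition and the class depend only on the values $c_i^M$, so this is
well defined. By construction, $[c]\mapsto c^M$ is a homomorphism $I\to M$.

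Subexpressions of a meaningful expression are meaningful. Hence, by induction on
$e$, an expression $e$ has a value in $I$ at $[\vec c\,]$ exactly when
$e(\vec c\,)$ is meaningful, and the value is then $[e(\vec c\,)]$. It follows
that
\begin{center}\em
an equation holds in $I$ at $[\vec c\,]$ if and only if it holds in every $M$ at
$\vec c^{\,M}$.
\end{center}
If the premisses of one of the laws hold in $I$, they thus hold in every $M$.
Then so does its conclusion, which therefore holds in $I$. So $I$ satisfies the
laws.

Finally, $[c]$ is the value of $c$ in $I$, and homomorphisms preserve values.
Every homomorphism $I\to M$ must therefore send $[c]$ to $c^M$.
\end{proof}

\subsection{Models as partial algebras}\label{sec:read}

A model has four carriers: its types, its contexts, the morphisms of $\C$, and
the disjoint union of the sets $T_A(\Gamma)$. Total operations $\dom$ and $\cod$
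give the ends of a morphism, and total operations $\ctx$ and $\ty$ give the
context and type of a term. Each of the assertions $\rho:\Gamma'\to\Gamma$ and
$t\in T_A(\Gamma)$ is then a pair of equations. The other operations appear in
Figure~\ref{fig:ops}.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Operation & Defined exactly when & Result\\
\hline
$\op O(A_1,\dots,A_n)$ & always & a type\\
$\epsilon$, \ $\sv A$, \ $\Gamma.A$ & always & a context\\
$\id_\Gamma$, \ $!_\Gamma$ & always
  & $\Gamma\to\Gamma$, \ $\Gamma\to\epsilon$\\
$p_{\Gamma,A}$, \ $q_{\Gamma,A}$ & always
  & $\Gamma.A\to\Gamma$, \ $\Gamma.A\to\sv A$\\
$\rho\circ\sigma$ & $\cod\sigma=\dom\rho$ & $\dom\sigma\to\cod\rho$\\
$(\rho,\sigma)_A$ & $\sigma:\dom\rho\to\sv A$ & $\dom\rho\to(\cod\rho).A$\\
$t\cdot\rho$ & $\ctx t=\cod\rho$ & in $T_{\ty t}(\dom\rho)$\\
$\op o_{\bC,\Gamma}(t_1,\dots,t_n)$
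  & each $t_i\in T_{A_i(\bC)}(\Gamma.\Delta_i(\bC))$
  & in $T_{B(\bC)}(\Gamma.\Delta(\bC))$\\
\hline
$v_A$ & always & in $T_A(\sv A)$\\
$t[u]_{\Gamma,A,B}$ & $t\in T_B(\Gamma.A)$ and $u\in T_A(\Gamma)$
  & in $T_B(\Gamma)$\\
\hline
\end{tabular}
\caption{The operations of a model. Subscripts count as arguments. The last two
rows are used only from Section~\ref{sec:subst} onwards.}
\label{fig:ops}
\end{figure}

\begin{theorem}\label{thm:syntax}
Every simply typed syntax has an initial model.
\end{theorem}

\begin{proof}
We check that the definition of a model is a set of laws. For an operation
$e=\omega(\vec x)$, let $\varphi$ be the condition in the second column of
Figure~\ref{fig:ops}, and $\psi$ the description in the third. Both are finite,
possibly empty, conjunctions of equations; for $\dom$, $\cod$, $\ctx$ and $\ty$
both are empty. Impose the laws
\[
  \varphi\Rightarrow(e=e),\qquad (e=e)\Rightarrow\varphi,\qquad
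  \varphi\Rightarrow\psi .
\]
The remaining axioms are:
\begin{itemize}
\item the unit and associativity equations of $\C$;
\item $\rho={!_\Gamma}$ for $\rho:\Gamma\to\epsilon$;
\item $p\circ(\rho,\sigma)=\rho$, \ $q\circ(\rho,\sigma)=\sigma$, \ and
  $(p\circ\theta,q\circ\theta)=\theta$ for $\theta:\Gamma'\to\Gamma.A$;
\item $\epsilon.A=\sv A$ and $q_{\epsilon,A}=\id_{\sv A}$;
\item $t\cdot\id=t$, \ $(t\cdot\rho)\cdot\sigma=t\cdot(\rho\circ\sigma)$, \
  and~\eqref{eq:nat}.
\end{itemize}
Each equates two expressions, under premisses stating the domains, codomains,
contexts and types of its variables. So each is a law.

A partial algebra satisfying these laws is a model, whose hom-sets and sets of
terms are the fibres of $(\dom,\cod)$ and $(\ctx,\ty)$. Every model arises in
this way up to isomorphism. The two notions of homomorphism agree, because a
functor preserving the specified terminal object and products preserves $!$ and
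pairing. Now apply Lemma~\ref{lem:initial}.
\end{proof}

\section{Substitution}\label{sec:subst}

From now on term operators are unparameterised, as they are in the treatment of
substitution in~\cite{AF}.

\begin{definition}
A \emph{substitution structure} on a model consists of elements
$v_A\in T_A(\sv A)$ and functions
$T_B(\Gamma.A)\times T_A(\Gamma)\to T_B(\Gamma)$, written $(t,u)\mapsto t[u]$,
such that
\begin{align}
  t[u]\cdot\rho&=\big(t\cdot(\rho.A)\big)[u\cdot\rho], \tag{S0}\\
  (t\cdot p)[u]&=t, \tag{S1}\\
  (v_A\cdot q)[u]&=u, \tag{S2}\\
  t[v_A\cdot\sigma]&=t\cdot(\id,\sigma), \tag{S3}\\
  t[u][w]&=(t\cdot\gamma)[w\cdot p]\big[u[w]\big], \tag{S4}\\
  \op o(t_1,\dots,t_n)[w]&=
  \op o\big((t_1\cdot\gamma_1)[w\cdot p_1],\dots,
            (t_n\cdot\gamma_n)[w\cdot p_n]\big). \tag{S5}
\end{align}
In (S3), $\sigma:\Gamma\to\sv A$. In (S4) and (S5), $w\in T_D(\Gamma)$. The
terms $t$ and $u$ of (S4) have contexts $\Gamma.D.A$ and $\Gamma.D$, and
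$\gamma:\Gamma.A.D\to\Gamma.D.A$ is the exchange. The term $t_i$ of (S5) has
context $\Gamma.D.\Delta_i$, while
$\gamma_i:\Gamma.\Delta_i.D\to\Gamma.D.\Delta_i$ is the exchange and
$p_i:\Gamma.\Delta_i\to\Gamma$ is the projection.
\end{definition}

By the Yoneda lemma, the elements $v_A$ amount to a map from variables to terms.
Axiom (S0) is naturality, and (S1)--(S5) are the five diagrams
of~\cite[\S6]{AF}, evaluated at a context.

\section{Equations on terms}\label{sec:eq}

\begin{definition}
Fix $m$, and finitely many \emph{term metavariables} $\mv_i$, each with a
context $\Delta_i$ and a type $A_i$ over $K_m$. A \emph{metaterm} is a
well-typed formal composite of the $\mv_i$, the constants $v_A$, renamings along
morphisms of $\Cart(K_m)$, substitutions and term operators. A \emph{term
equation} $l\equiv r$ is a pair of metaterms with the same context and type.
\end{definition}

Take a model with a substitution structure, and choose $\bC\in S^m$,
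$\Gamma\in\C$ and terms
\begin{equation}\label{eq:val}
  t_i\in T_{A_i(\bC)}\big(\Gamma.\Delta_i(\bC)\big).
\end{equation}
A metaterm of context $\Theta$ and type $B$ then has a value in
$T_{B(\bC)}(\Gamma.\Theta(\bC))$. Read $\mv_i$ as $t_i$, and $v_A$ as
$v_{A(\bC)}\cdot q$. Read a morphism of $\Cart(K_m)$ as the corresponding tuple
of projections, leaving $\Gamma$ fixed. Read substitutions and operators as
those of the model. The model \emph{satisfies} $l\equiv r$ if $l$ and $r$ have
the same value for all choices.

\begin{example}
The $\beta$-rule is $\op{app}(\op{abs}(\mv_1),\mv_2)\equiv\mv_1[\mv_2]$, where
$\mv_1$ has context $(A)$ and type $B$, and $\mv_2$ has empty context and type
$A$.
\end{example}

\begin{remark}
In~\cite[\S7]{AF}, the sides of an equation are elements of the free algebra
with substitution on the metavariables. Each such element is denoted by a
metaterm, since the elements so denoted form a subalgebra containing the
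generators. The homomorphism induced by a valuation sends the element to the
value of that metaterm.

The deduction rule that~\cite{AF} displays for an equation has an arbitrary
ambient context $\Gamma$, as above, whereas the valuations in its formal
definition of satisfaction have $\Gamma=\epsilon$. Everything below holds under
either reading; for the second, put $\epsilon$ for $\Gamma$ in~\eqref{eq:val}.
\end{remark}

\section{Models of simple type theories}\label{sec:theories}

\begin{definition}
A \emph{simple type theory} $\Sigma$ is an equational type signature with sets
of term operators and term equations. A \emph{model} consists of
\begin{itemize}
\item a context structure;
\item a term structure interpreting the operators;
\item a substitution structure,
\end{itemize}
satisfying the term equations. A \emph{homomorphism} is a triple $(H,h,f)$ as in
Section~\ref{sec:syntax} such that $f(v_A)=v_{hA}$ and $f(t[u])=(ft)[fu]$.
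\end{definition}

Arkor and Fiore package the structure on types and on terms as algebras for the
monads that these operations and equations present. We work with the operations
and equations themselves.

\begin{theorem}\label{thm:theory}
Every simple type theory has an initial model.
\end{theorem}

\begin{proof}
Extend the presentation in the proof of Theorem~\ref{thm:syntax} by the last two
rows of Figure~\ref{fig:ops}, representing each element of $K_m$ by a type
expression. The type equations are laws without premisses. Axioms (S0)--(S5) are
laws, whose premisses say where their variables lie. For a term equation
$l\equiv r$, the evaluation in Section~\ref{sec:eq} uses only the operations of
Figure~\ref{fig:ops}. It therefore gives two expressions in the variables
$\bC,\Gamma,\vec t$, and satisfaction is the law equating them under the
premisses~\eqref{eq:val}. Preserving the two new operations is exactly the extra
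condition on homomorphisms. Lemma~\ref{lem:initial} applies again.
\end{proof}

The proof is unaffected if one admits parameterised operators, with any
equations relating them to substitution. It also did not require us to know the
types and contexts of the initial model. These can be found afterwards.

\begin{proposition}\label{prop:contexts}
In Theorems~\ref{thm:syntax} and~\ref{thm:theory}, the context structure of the
initial model is isomorphic to $(\Cart(K_0),K_0)$.
\end{proposition}

\begin{proof}
Any context structure $X$ becomes a model when every $T_A(\Gamma)$ is taken to
be a singleton. Homomorphisms from a model $M$ into this one are just
homomorphisms from the context structure of $M$ to $X$. The context structure of
the initial model is therefore initial.

So is $(\Cart(K_0),K_0)$. Indeed, given $(\C,S)$, there is exactly one algebra
homomorphism $h:K_0\to S$. The functor $H$ must send a list $\Delta$ to
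$\epsilon.h\Delta$, and its projections to those of $\epsilon.h\Delta$. Every
morphism of $\Cart(K_0)$ is a tuple of projections, and must go to the
corresponding tuple. These prescriptions define a homomorphism, since tuples of
projections compose by selecting positions, in $\C$ just as in $\Cart(K_0)$.
\end{proof}

\section{Classifying multicategories}\label{sec:multi}

A model is \emph{multisubstitutional} if its context structure is $\Cart(S)$, up
to isomorphism. For such models we name the variables of a context, write
$t[u/x]$ for substitution, and leave weakening and exchange implicit. This is
harmless, since all operations commute with renaming. Axioms (S1)--(S3) now say
that substitution for an absent variable does nothing, that $x[u/x]=u$, and that
substitution of a variable is a renaming. Axiom (S4) reads
\[
  t[u/y][w/z]=t[w/z]\big[u[w/z]/y\big],
\]
and (S5) says that substitution passes through operators.

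We present cartesian multicategories in the standard way as many-sorted abstract
clones (see~\cite[\S\S2 and~7]{AM}). For a list $\Delta$ with variables
$x_1:A_1,\dots,x_n:A_n$, write $\M(\Gamma;\Delta)=\prod_i\M(\Gamma;A_i)$.

\begin{definition}
A \emph{cartesian multicategory} on a set $S$ has sets $\M(\Gamma;B)$, variables
$\vec x\in\M(\Delta;\Delta)$, and composites $t\{\vec u\}\in\M(\Gamma;B)$ of
$t\in\M(\Delta;B)$ with $\vec u\in\M(\Gamma;\Delta)$, such that
\begin{equation}\label{eq:clone}
  t\{\vec x\}=t,\qquad x_i\{\vec u\}=u_i,\qquad
  t\{\vec u\}\{\vec w\}=t\big\{\vec u\{\vec w\}\big\}.
\end{equation}
Writing $\vec x\cdot\rho$ for the variables selected by $\rho$, define renaming
and substitution in it by
\begin{equation}\label{eq:derived}
  t\cdot\rho=t\{\vec x\cdot\rho\},\qquad t[u/z]=t\{\vec x,u\}.
\end{equation}
It is a \emph{$\Sigma$-multicategory} when $S$ is a $\sty$-algebra and it is
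equipped with functions $\op o:\prod_i\M(\Gamma.\Delta_i;A_i)\to\M(\Gamma;B)$,
for each operator and each $\bC$, that satisfy the term equations and
\begin{equation}\label{eq:opcomp}
  \op o(t_1,\dots,t_n)\{\vec u\}
  =\op o\big(t_1\{\vec u,\vec y_1\},\dots,t_n\{\vec u,\vec y_n\}\big),
\end{equation}
where $\vec y_i$ lists the variables of $\Delta_i$. Morphisms preserve the type
operators, variables, composition and term operators.
\end{definition}

That single-variable substitution can be iterated to give a clone is due, in the
unityped case, to Fiore, Plotkin and Turi~\cite{FPT}; see also Fiore and
Ranchod~\cite{FR}. We use their iteration, but obtain the clone laws from a
uniqueness property in the manner of the Yoneda lemma.

In a multisubstitutional model put $T(\Gamma;\Delta)=\prod_iT_{A_i}(\Gamma)$.
Call a family of functions $F_\Gamma:T(\Gamma;\Delta)\to T_B(\Gamma)$
\emph{equivariant} if it commutes with renaming and with every substitution
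$[w/z]$. Projections are equivariant, and so are composites of equivariant
families.

\begin{lemma}\label{lem:yoneda}
For each $t\in T_B(\Delta)$ there is exactly one equivariant family $F$ with
$F_\Delta(\vec x)=t$.
\end{lemma}

\begin{proof}
Given $\vec u\in T(\Gamma;\Delta)$, choose the names $\vec x$ outside $\Gamma$.
Let $\theta$ be the sequence of substitutions $[u_n/x_n]\cdots[u_1/x_1]$, which
takes terms in context $\Gamma.\Delta$ to terms in context $\Gamma$. By (S1) and
(S2), $x_i\theta=u_i$. Any such $F$ therefore satisfies
\[
  F(\vec u)=F(\vec x\theta)=F(\vec x)\theta=t\theta .
\]
Conversely, define $F$ by this formula. It commutes with renaming by (S0). In
$t\theta[w/z]$, move $[w/z]$ to the left through $\theta$ using (S4). This
replaces each $u_i$ by $u_i[w/z]$, and leaves $t[w/z]$, which is $t$ by (S1). So
$F$ is equivariant. When the $u_i$ are variables, (S3) shows that $\theta$ is
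the renaming $x_i\mapsto u_i$. Hence $F_\Delta(\vec x)=t$.
\end{proof}

\begin{theorem}\label{thm:multi}
The category of multisubstitutional models of a simple type theory $\Sigma$ is
equivalent to the category of $\Sigma$-multicategories.
\end{theorem}

\begin{proof}
Given a model, put $\M(\Gamma;B)=T_B(\Gamma)$, and let $t\{-\}$ be the
equivariant family associated with $t$. The first law of~\eqref{eq:clone} holds
by definition. Equivariance gives~\eqref{eq:derived}, since
\[
  t\{\vec x\cdot\rho\}=t\{\vec x\}\cdot\rho=t\cdot\rho,\qquad
  t\{\vec x,u\}=t\{\vec x,z\}[u/z]=t[u/z].
\]
In the other two laws of~\eqref{eq:clone}, both sides are equivariant, in
$\vec u$ and $\vec w$ respectively, and they agree at the variables. They are
thus equal by Lemma~\ref{lem:yoneda}. The same argument
proves~\eqref{eq:opcomp}, whose right side is equivariant in $\vec u$
by~\eqref{eq:nat}, (S0), (S1) and (S5).

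Given a $\Sigma$-multicategory, put $T_B(\Gamma)=\M(\Gamma;B)$ with the
operations~\eqref{eq:derived}, and let $v_A$ be the variable of $\sv A$.
By~\eqref{eq:clone}, each $T_B$ is a presheaf, and both sides of (S0)--(S4)
reduce respectively to
\[
  t\{\vec x\cdot\rho,\,u\cdot\rho\},\qquad t,\qquad u,\qquad
  t\{\vec x,y\},\qquad t\{\vec x,w,u[w/z]\},
\]
where $y$ is the variable selected by $\sigma$. Equations~\eqref{eq:nat} and
(S5) are the cases of~\eqref{eq:opcomp} in which $\vec u$ is $\vec x\cdot\rho$
or $(\vec x,w)$. By associativity $t\{-\}$ is equivariant, so
Lemma~\ref{lem:yoneda} returns the composition we started from.

The two constructions are therefore mutually inverse. Metaterms have the same
values on both sides, so the term equations correspond. Finally, a homomorphism
of these context structures is determined by $h$, as it just relabels lists.
Composition is a composite of renamings and substitutions, and conversely
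by~\eqref{eq:derived}. So the same variable-preserving maps $f$ are morphisms on
both sides.
\end{proof}

\begin{corollary}
Every simple type theory $\Sigma$ has a classifying multicategory, that is, an
initial $\Sigma$-multicategory. Its objects are the closed types $K_0$, and its
multimorphisms are the meaningful term expressions modulo equality in all
models.
\end{corollary}

\begin{proof}
The initial model of Theorem~\ref{thm:theory} is multisubstitutional by
Proposition~\ref{prop:contexts}. Apply Theorem~\ref{thm:multi}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABN}
H.~Andr\'eka, P.~Burmeister and I.~N\'emeti.
Quasi equational logic of partial algebras.
\emph{Bulletin of the Section of Logic} 9(4):193--197, 1980.

\bibitem{AF}
N.~Arkor and M.~Fiore.
Algebraic models of simple type theories: a polynomial approach.
In \emph{LICS 2020}, 88--101. arXiv:2006.16949.

\bibitem{AM}
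N.~Arkor and D.~McDermott.
Abstract clones for abstract syntax.
In \emph{FSCD 2021}, LIPIcs 195, article 30. arXiv:2105.00969.

\bibitem{AKLNR}
S.~Avrillon, A.~Kaposi, A.~Lafont, N.~Najmaei and J.~Rosain.
For generalised algebraic theories, two sorts are enough.
arXiv:2601.19426, 2026.

\bibitem{BCDE}
M.~Bezem, T.~Coquand, P.~Dybjer and M.~Escard\'o.
On generalized algebraic theories and categories with families.
\emph{Mathematical Structures in Computer Science} 31(9):1006--1023, 2021.

\bibitem{Birkhoff}
G.~Birkhoff.
On the structure of abstract algebras.
\emph{Proceedings of the Cambridge Philosophical Society} 31:433--454, 1935.

\bibitem{Burmeister}
P.~Burmeister.
Free partial algebras.
\emph{Journal f\"ur die reine und angewandte Mathematik} 241:75--86, 1970.

\bibitem{Cartmell}
J.~Cartmell.
Generalised algebraic theories and contextual categories.
\emph{Annals of Pure and Applied Logic} 32:209--243, 1986.

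\bibitem{Dybjer}
P.~Dybjer.
Internal type theory.
In \emph{TYPES 1995}, LNCS 1158, 120--134, 1996.

\bibitem{FH}
M.~Fiore and C.-K.~Hur.
On the construction of free algebras for equational systems.
\emph{Theoretical Computer Science} 410(18):1704--1729, 2009.

\bibitem{FPT}
M.~Fiore, G.~Plotkin and D.~Turi.
Abstract syntax and variable binding.
In \emph{LICS 1999}, 193--202.

\bibitem{FR}
M.~Fiore and S.~Ranchod.
A finite algebraic presentation of Lawvere theories in the object-classifier
topos. arXiv:2408.08980, 2024.

\bibitem{PV}
E.~Palmgren and S.~Vickers.
Partial Horn logic and cartesian categories.
\emph{Annals of Pure and Applied Logic} 145(3):314--353, 2007.

\bibitem{Streicher}
T.~Streicher.
\emph{Semantics of Type Theory}.
Birkh\"auser, 1991.

\end{thebibliography}

\end{document}
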